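\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Pal}{\mathscr{P}_b^*}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Square-free palindromes in progressions to larger moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The exponent of distribution of square-free $b$-palindromes is raised from $1/16$ to a number $\theta_b\geq 25/164$ which tends to $5/18$ as $b\to\infty$. For a fixed residue class we obtain an exponent at least $1/4$, tending to the optimal value $1/2$. On average over the residue class, $1/2$ is reached in every base. The proofs combine positive definite majorants, a second moment over pairs of progressions, and a short elementary bound for palindromes with a large square divisor.
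\end{abstract}

\maketitle
\tableofcontents

\section*{Notation}

$b\geq 2$ is a fixed base and $m_b=b^3-b$.

$\Pal(x)$ consists of the $b$-palindromes $n\leq x$ with $(n,m_b)=1$.

$x$ is large, $N=\lfloor \frac12\log_b x\rfloor$ and $Y=b^N\asymp\sqrt x$.

$w_0=1$ and $w_j=b^j+b^{-j}$ for $j\geq1$.

$e(t)=e^{2\pi it}$ and $\phi(t)=\big|\frac1b\sum_{0\leq c<b}e(ct)\big|$.

$d\sim D$ means $D/2<d\leq D$, and $\sum^*_{h(r)}$ runs over reduced classes modulo $r$.

$\mu,\tau,\varphi$ are the M\"obius, divisor and Euler functions.

If $\alpha=h/r$ with $(r,b)=1$ and $z\in\mathbb Z[1/b]$, then $z\circ\alpha$ is the class of $z'h/r$ modulo $1$, where $z'$ is an integer congruent to $z$ modulo $r$.

Implied constants may depend on $b$ and $\epsilon$. So may the constant $\sigma>0$, whose value can change from line to line.

\section{Introduction}

In 1931, Estermann \cite{Est} proved that $n^2+1$ is square-free for a positive proportion of $n$. Already in that problem, the work lies in showing that large square divisors are rare in a set with only $\sqrt x$ elements up to $x$. This becomes harder when the set is cut down further by a congruence. How large can the modulus be?

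We consider this question for $b$-palindromes, the natural numbers whose string of base-$b$ digits is symmetric. There are $\asymp\sqrt x$ of them up to $x$, and also $|\Pal(x)|\asymp\sqrt x$ by \cite[Lemma 9.1]{TP}. Their distribution in residue classes was studied by Banks-Hart-Sakata \cite{BHS} and Banks-Shparlinski \cite{BS}. Col \cite{Col} obtained a positive exponent of distribution, of order $1/b$, and Tuxanidy-Panario \cite{TP} reached $1/5$ in every base.

Square-free palindromes were treated only recently. Johnston-Kerr \cite{JK} counted them asymptotically, by joining an argument of Cilleruelo-Luca-Shparlinski \cite{CLS} to a hybrid van der Corput method. Tuxanidy \cite{Tux} then proved a Bombieri-Vinogradov theorem for them with exponent $1/16$. This is the best earlier result known to us, and it is the one we improve.

\subsection{Main results}

We begin with square divisors.

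\begin{thm}\label{thm:sq}
Let $\gamma_0=\frac14\log_b\frac{b^2}{2b-1}$. For any $x,D\geq1$ and $\epsilon>0$,
\begin{equation}\label{eq:sq}
\sum_{d\sim D}\#\{n\in\Pal(x): d^2\mid n\}\ll x^{1/2+\epsilon}D^{-\gamma_0}.
\end{equation}
\end{thm}

The proof uses no exponential sums. For comparison, Tuxanidy \cite[Theorem 1.1]{Tux} proved that for $L,D\geq 1$ there are $\ll b^{L/2+\epsilon L}D^{-3/16}$ pairs $(n,d)$ with $d\sim D$, $d^2\mid n$, and $n\in[b^L,b^{L+1})$ a palindrome coprime to $b$. We have $\gamma_0>3/16$ when $b\geq14$. Summing his bound over $L$, we see that \eqref{eq:sq} holds in every base with $\gamma_0$ replaced by
\[
\gamma=\max(\gamma_0,\,3/16).
\]

Now put
\begin{equation}\label{eq:theta}
\kappa=\max\Big(\frac12,\ 1-\log_b\sum_{m=1}^b\frac1m\Big),\qquad
\theta_b=\frac\kappa2\cdot\frac{\kappa+(2-\kappa)\gamma}{2\kappa+(2-\kappa)\gamma}.
\end{equation}
For $(q,am_b)=1$, the error term to be studied is
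\[
E(y;q,a)=\sum_{\substack{n\in\Pal(y)\\ n\equiv a(q)}}\mu^2(n)-\frac{6|\Pal(y)|}{\pi^2q}\prod_{p\mid qm_b}\Big(1-\frac1{p^2}\Big)^{-1}.
\]
Our main result is Theorem 1.2 of \cite{Tux} with $\theta_b$ in place of $1/16$.

\begin{thm}\label{thm:main}
For any $x\geq1$, $\epsilon>0$ and $Q\leq x^{\theta_b-\epsilon}$,
\begin{equation}\label{eq:main}
\sum_{\substack{q\leq Q\\(q,m_b)=1}}\ \sup_{\substack{(a,q)=1\\ y\leq x}}|E(y;q,a)|\ll\sqrt x\exp\big(-\sigma\sqrt{\log x}\big).
\end{equation}
Moreover $\theta_b\geq 25/164$ for all $b\geq2$, and $\theta_b\to5/18$ as $b\to\infty$.
\end{thm}

The moduli can be much larger if the residue class is fixed or averaged.

\begin{thm}\label{thm:fixed}
Let $x\geq1$ and $\epsilon>0$.

\textup{(A)} If $Q\leq x^{\kappa/2-\epsilon}$, then uniformly for integers $|a|\leq x$,
\[
\sum_{\substack{q\leq Q\\(q,am_b)=1}}\sup_{y\leq x}|E(y;q,a)|\ll\sqrt x\exp\big(-\sigma\sqrt{\log x}\big).
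\]

\textup{(B)} If $Q\leq x^{1/2-\epsilon}$, then
\[
\sum_{\substack{q\leq Q\\(q,m_b)=1}}\sup_{y\leq x}\frac1{\varphi(q)}\sum_{a(q)}^*|E(y;q,a)|\ll\sqrt x\exp\big(-\sigma\sqrt{\log x}\big).
\]
\end{thm}

Here are some values of the exponents, rounded down.
\[
\begin{array}{c|cccccc}
b&2\leq b\leq6&10&10^2&10^3&10^6&b\to\infty\\ \hline
\theta_b&0.152&0.160&0.190&0.207&0.231&5/18\\
\kappa/2&0.250&0.266&0.321&0.354&0.403&1/2
\end{array}
\]
Along the way we show that the palindromes themselves have exponent $\kappa/2$, with the maximum over all classes; see \eqref{eq:small}. This improves the exponent $1/5$ of \cite{TP}.

None of these exponents can exceed $1/2$. Indeed, let $Q=x^{1/2+\epsilon}$ and $q\sim Q$. Almost all reduced classes modulo $q$ miss $\Pal(x)$. By the divisor bound, so does the class $-1$ for almost all such $q$. The corresponding main terms contribute $\gg\sqrt x$. Thus (B) is optimal, and (A) is optimal in the limit $b\to\infty$. It is natural to conjecture that \eqref{eq:main} itself holds with exponent $1/2$. We do not prove this.

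The exponent $3/16$ is the only result of \cite{Tux} that we use, and it affects only the value of $\theta_b$ for $b\leq13$. With $\gamma_0$ in place of $\gamma$, our proof still gives an exponent above $0.14$ in every base.

\subsection{Structural ingredients}

After expanding $\mu^2(n)=\sum_{d^2\mid n}\mu(d)$ we meet three ranges of $d$. In each we compare the Fourier transform of the digits with that of a symmetric probability measure. This turns the maximum over residue classes into a count of multiples of the modulus, to which the divisor bound applies. Such comparisons are familiar from the work of Kahn-Koml\'os-Szemer\'edi \cite{KKS} and Bourgain-Vu-Wood \cite{BVW} on random matrices.

For small $d$, this gives the right order of magnitude up to a factor $x^{o(1)}$. We pass to an asymptotic formula by showing that few Fourier coefficients are large. The same general plan appears in \cite{TP}, and in Eberhard-Varj\'u \cite{EV} for the Chung-Diaconis-Graham process.

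For medium $d$ we use the quasi-palindromes of \cite{Tux}, in which the central digits are unrestricted. The central digits deal with the modulus $d^2$, and the outer digits remain available for $q$.

For large $d$ we use only that few palindromes are involved. The danger is that this small set might meet one progression heavily for each $q$. We exclude this by bounding the pairwise intersections of the progressions, as in C\'ordoba's argument for the Kakeya problem \cite{Cor}. This step squares the moduli, which is why $\theta_b$ is smaller than $\kappa/2$.

\section{Paper structure}

Section \ref{sec:prep} constructs the majorants. Theorem \ref{thm:sq} is proved in Section \ref{sec:large}. Section \ref{sec:medium} contains two upper bounds obtained from quasi-palindromes, one for intersections of progressions and one for medium square divisors. Section \ref{sec:small} gives the exponential-sum estimate needed for small square divisors. Theorems \ref{thm:main} and \ref{thm:fixed} are deduced in Section \ref{sec:proofs}.

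\section{Preparatory lemmas}\label{sec:prep}

For $M\geq0$ define the sets of integers
\[
\cC_M=\Big\{b^M\sum_{j=0}^Mc_jw_j:0\leq c_j<b\Big\},\qquad
\cD_M=\Big\{b^M\sum_{j=0}^Mc_jw_j:|c_j|<b\Big\}.
\]
Thus $\cC_M\subseteq[0,b^{2M+1})$ consists of the symmetric strings of $2M+1$ digits, with leading zeros allowed, and $\cD_M=\cC_M-\cC_M$.

A palindrome of even length is a multiple of $b+1$. So each $n\in\Pal(x)$ has $2M+1$ digits for some $M\leq N$, and $n\mapsto b^{N-M}n$ is an injection of $\Pal(x)$ into $\cC_N\setminus\{0\}$. Writing
\[
\cN(m)=\max_a\#\{n\in\cC_N:n\equiv a(m)\},
\]
we obtain
\begin{equation}\label{eq:embed}
\max_a\#\{n\in\Pal(x):n\equiv a(m)\}\leq(N+1)\cN(m).
\end{equation}

\begin{lem}[Absence of relations]\label{lem:rel}
Let $0\leq u\leq M$, and let $t,c_j$ be integers with $|c_j|<b$. If $b^{M-u}t+b^M\sum_{u<j\leq M}c_jw_j=0$, then $t$ and all the $c_j$ vanish.
\end{lem}

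\begin{proof}
If $j$ is the largest index with $c_j\neq0$, the sum is congruent to $c_jb^{M-j}$ modulo $b^{M-j+1}$, and so is nonzero. Hence all $c_j$ vanish, and then so does $t$.
\end{proof}

\begin{lem}[An average of Fej\'er kernels]\label{lem:fejer}
If $b\geq7$, then for all real $t$,
\[
\phi(t)\leq\frac1b\sum_{m=1}^b\Big(\frac{\sin\pi mt}{m\sin\pi t}\Big)^2.
\]
\end{lem}

\begin{proof}
We may assume that $y=\pi t\in(0,\pi/2]$. Suppose first that $y<\pi/b$, and let $g(m)=\log\frac{\sin my}{m\sin y}$ for real $m\in[1,b]$. Then $g(1)=0$ and $g''(m)=m^{-2}-y^2/\sin^2my\leq0$. Hence $g(m)\geq\frac{m-1}{b-1}g(b)$, and the inequality of arithmetic and geometric means gives
\[
\frac1b\sum_{m=1}^b\exp(2g(m))\geq\exp\Big(\frac2b\sum_{m=1}^bg(m)\Big)\geq\exp g(b)=\phi(t).
\]

Now let $y\geq\pi/b$. Since $\phi(t)\leq1/(b\sin y)$, it suffices to prove $\sum_{m\leq b}m^{-2}\sin^2my\geq\sin y$. The complete series equals $y(\pi-y)/2$, and the terms $m>b$ contribute at most $1/b$. The function $y(\pi-y)/2-\sin y$ increases on $[0,\pi/2]$. At $y=\pi/b$ it is at least $\frac\pi{2b}(\pi-\frac\pi7-2)>\frac1b$, as required.
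\end{proof}

Let $J$ be a finite set of indices. By a \emph{majorant on $J$} we mean a real-valued trigonometric polynomial
\[
T(\mathbf t)=\sum_{\bc}\nu(\bc)e\Big(\sum_{j\in J}c_jt_j\Big)\quad\text{with}\quad T(\mathbf t)\geq\prod_{j\in J}\phi(t_j),
\]
where $\nu$ is a probability measure on $\{\bc\in\mathbb Z^J:|c_j|<b\}$. Necessarily $0\leq T\leq1$ and $|\partial T/\partial t_j|\leq2\pi b$. The product of majorants on two disjoint sets is a majorant on their union.

\begin{lem}[Majorants]\label{lem:maj}
Every $J$ has a majorant $T_J$ whose measure satisfies $\nu_J(\mathbf0)\leq b^{1-\kappa|J|}$.
\end{lem}

\begin{proof}
The kernel $(\sin\pi mt)^2/(m\sin\pi t)^2$ is the Fourier series of a probability measure on $\{|c|<m\}$ with mass $1/m$ at zero. For $m=b$ it equals $\phi^2$. If $\kappa=1/2$, split $J$ into sets $J',J''$ whose sizes differ by at most one, and take
\[
T_J(\mathbf t)=\frac12\prod_{j\in J'}\phi^2(t_j)+\frac12\prod_{j\in J''}\phi^2(t_j).
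\]
If $\kappa>1/2$, then $\sum_{m\leq b}1/m<\sqrt b$, which forces $b\geq7$. The right side in Lemma \ref{lem:fejer} then has constant term $b^{-\kappa}$, and we take its product over $j\in J$.
\end{proof}

\begin{lem}[Large sieve]\label{lem:ls}
Let $G\geq0$ be a trigonometric polynomial of degree at most $K$. If the points $y_i$ are $\delta$-spaced modulo $1$, then $\sum_iG(y_i)\ll(K+1+\delta^{-1})\int_0^1G$.
\end{lem}

\begin{proof}
By the Fej\'er-Riesz theorem, $G=|S|^2$ for an exponential sum $S$ of length $K+1$. Apply the large sieve inequality \cite[Theorem 7.7]{IK} to $S$.
\end{proof}

\section{Proof of Theorem \ref{thm:sq}}\label{sec:large}

The next lemma applies the argument of \cite{CLS}, in the form given in \cite[Proposition 2.2]{JK}, to differences of palindromes. It is useful only when $D$ is close to $b^M$. We will reach that situation by fixing the outer digits, as in \cite{BS}, and subtracting. A different use of differencing appears in \cite[Appendix A]{Tux}.

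\begin{lem}[Square divisors of differences]\label{lem:diff}
For $M\geq0$ and $D\geq1$,
\[
\sum_{\substack{d\sim D\\(d,b)=1}}\#\{n\in\cD_M\setminus\{0\}:d^2\mid n\}\ll b^{2M+o(M)}D^{-1-2\gamma_0}.
\]
\end{lem}

\begin{proof}
We may assume $D<2b^{M+1/2}$, as otherwise the sum vanishes. Let $W=b^v$ be the largest power of $b$ not exceeding $\sqrt D$; then $v\leq M$. Put $K=b^{2M}/D^2$ and write $n=kd^2$, so that $0<|k|\leq4bK$.

Fix $k$ and the coefficients $c_j$ of $n$ with $M-v<j\leq M$. There are $(2b-1)^v\leq D^{1-2\gamma_0}$ choices for these coefficients. They determine an integer $n_0$ such that
\[
kd^2\equiv n_0\ (W),\qquad|kd^2-n_0|<b^{2M+1}/W.
\]
Since $(d,b)=1$, the congruence confines $d$ to $O(1)$ classes modulo $W/(k,W)$. The inequality confines $d$ to an interval of length $\ll KD/(|k|W)$. As $W^2\asymp D$, the number of possible $d$ is $\ll1+K(k,W)/|k|$. Its sum over $k$ is $\ll K\tau(W)\log(2+K)$, and the lemma follows.
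\end{proof}

To prove the theorem, it suffices to bound
\[
S=\sum_{\substack{d\sim D\\(d,b)=1}}\#\{n\in\cC_N\setminus\{0\}:d^2\mid n\}.
\]
If $D^{1+\gamma_0}\geq Y$, then Lemma \ref{lem:diff} with $M=N$ gives $S\ll Y^{1+o(1)}D^{-\gamma_0}$.

Otherwise choose $M\leq N$ with $b^M\asymp D^{1+\gamma_0}$. Divide $\cC_N$ into $b^{N-M}$ parts according to the digits $c_{M+1},\dots,c_N$. Suppose that $n_1,\dots,n_s$ are the multiples of $d^2$ in one part. The numbers $(n_i-n_1)/b^{N-M}$ with $2\leq i\leq s$ are then distinct nonzero multiples of $d^2$ in $\cD_M$. Hence
\[
S\ll b^{N-M}\big(D+b^{2M+o(M)}D^{-1-2\gamma_0}\big)\ll Y^{1+o(1)}D^{-\gamma_0}.
\]
This proves Theorem \ref{thm:sq}.

\section{Medium square divisors and quasi-palindromes}\label{sec:medium}

Here we prove the following two bounds.

\begin{prop}\label{prop:BT}
For $1\leq R\leq Y^2$,
\[
\sum_{m\leq R}\cN(m)\ll Y^{1+o(1)}\big(1+RY^{-\kappa}\big)^{1/(2-\kappa)}.
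\]
\end{prop}

\begin{prop}\label{prop:medium}
Let $Q,Z\geq1$ and $Z^{16}\leq D\leq Y/Z^7$. Then
\[
\sum_{q\leq Q}\sum_{\substack{d\sim D\\(d,b)=1}}\cN(qd^2)\ll\frac{Y^{1+o(1)}}Z+QZY\Big(\frac DY\Big)^\kappa.
\]
\end{prop}

Both rest on one inequality. Given $0\leq u\leq N$, put
\[
U=b^u,\qquad H=2bU^2,\qquad\ell(\bc,t)=b^{N-u}t+b^N\sum_{u<j\leq N}c_jw_j.
\]
For $|t|<H$ and $|c_j|<b$ we have $\ell(\bc,t)\ll Y^2$. By Lemma \ref{lem:rel}, this integer is nonzero unless $(\bc,t)=(\mathbf0,0)$, and so has at most $Y^{o(1)}$ divisors.

\begin{lem}[Removal of the residue class]\label{lem:remove}
Let $T$ be a majorant on $\{u+1,\dots,N\}$, with measure $\nu$. For every $m\geq1$,
\[
\cN(m)\leq\frac{2Y}U\sum_{\bc}\nu(\bc)\,\#\{|t|<H:m\mid\ell(\bc,t)\}.
\]
\end{lem}

\begin{proof}
Each element of $\cC_N$ equals $\ell(\bc,t)$ with $0\leq c_j<b$ and $t\in\cC_u\subseteq[0,H/2)$. Bound the indicator of $\cC_u$ by $2\max(0,1-|t|/H)$, and recall that
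\[
F(\beta)=\sum_{|t|<H}(1-|t|/H)e(\beta t)\geq0.
\]
Detecting the congruence by additive characters and taking absolute values,
\[
\cN(m)\leq\frac{2Y}{Um}\sum_{h(m)}F\Big(\frac{hb^{N-u}}m\Big)\prod_{u<j\leq N}\phi\Big(\frac{hb^Nw_j}m\Big).
\]
Now replace the product by $T$, expand $F$ and $T$, and sum over $h$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:BT}]
Use Lemma \ref{lem:remove} with the majorant of Lemma \ref{lem:maj}. Separating the term $(\mathbf0,0)$ and applying the divisor bound to the others, we get
\[
\sum_{m\leq R}\cN(m)\ll\frac YU\Big(R\Big(\frac UY\Big)^\kappa+U^2Y^{o(1)}\Big).
\]
Since $R\leq Y^2$, we may choose $U\leq Y$ with $U^{2-\kappa}\asymp1+RY^{-\kappa}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:medium}]
Let $U=b^u$ and $W=b^v$ be the largest powers of $b$ not exceeding $D/Z$ and $Z^8$, respectively. Then $UW\leq Y$ and $W^2\leq D$. Apply Lemma \ref{lem:remove} with $T=T_IT_J$, where
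\[
I=\{u+1,\dots,u+v\},\qquad J=\{u+v+1,\dots,N\}.
\]
The term $(\mathbf0,0)$ contributes $\ll(Y/U)QD(U/Y)^\kappa\ll QZY(D/Y)^\kappa$. In every other term there are at most $Y^{o(1)}$ choices of $q$. It therefore suffices to show that
\begin{equation}\label{eq:Sigma}
\Sigma:=\sum_{\substack{d\sim D\\(d,b)=1}}\sum_{\bc}\nu(\bc)\,\#\{|t|<H:d^2\mid\ell(\bc,t)\}\ll\frac D{Z^2}.
\end{equation}

The divisibility condition says that $t\equiv-\sum_jc_jUw_j$ modulo $d^2$. Let $\psi(y)=(\sin\pi y)^2/(\pi y)^2$, whose Fourier transform is $\max(0,1-|\xi|)$. We have $\psi(t/2H)\gg1$ for $|t|<H$. Insert this weight, apply Poisson summation in $t$, and then sum over $\bc$. Since $H\asymp D^2/Z^2$ and $0\leq T\leq T_I$, this gives
\begin{equation}\label{eq:poisson}
\Sigma\ll\frac1{Z^2}\sum_{|h|\ll Z^2}\Sigma_h,\qquad
\Sigma_h=\sum_{\substack{d\sim D,\ (d,b)=1\\ d^2>2H|h|}}T_I\Big(\Big((Uw_j)\circ\frac h{d^2}\Big)_{j\in I}\Big).
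\end{equation}

Trivially $\Sigma_0\leq D$. Let $h\neq0$. For $1\leq i\leq v$ we have $Uw_{u+i}=U^2b^i+b^{-i}$, so B\'ezout's identity gives
\[
(Uw_{u+i})\circ\frac h{d^2}\equiv b^i\,\frac{hU^2}{d^2}-\frac{h\overline d^{\,2}}{b^i}+\frac h{b^id^2}\pmod1,
\]
where $d\overline d\equiv1\ (W)$. Dropping the last term for all $i$ changes $T_I$ by $O(Z^2/D^2)$. Once the class of $d$ modulo $W$ is fixed, what remains is $G(hU^2/d^2)$, where
\[
G(y)=T_I\big((b^iy-h\overline d^{\,2}/b^i)_{1\leq i\leq v}\big).
\]
This is a nonnegative trigonometric polynomial of degree less than $bW$. A sum $\sum_ic_{u+i}b^i$ with $|c_{u+i}|<b$ vanishes only if all its terms do. Hence
\[
\int_0^1G=\nu_I(\mathbf0)\ll W^{-1/2}\ll Z^{-4}.
\]
The points $hU^2/d^2$ lie in $[-1/8,1/8]$, because $d^2>2H|h|$. For $d$ in one class modulo $W$, their mutual distances are $\gg U^2W/D^3\gg W/(Z^2D)$. Applying Lemma \ref{lem:ls} to each class, we find
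\[
\Sigma_h\ll W\Big(W+\frac{Z^2D}W\Big)Z^{-4}+\frac{Z^2}D\ll\frac D{Z^2}.
\]
Inserting these bounds in \eqref{eq:poisson} yields \eqref{eq:Sigma}.
\end{proof}

\section{Small square divisors}\label{sec:small}

Put $\kappa_1=\kappa$, $\kappa_2=1$ and
\[
V(\alpha)=\sup_{y\leq x}\Big|\sum_{n\in\Pal(y)}e(\alpha n)\Big|.
\]
Throughout this section $p\in\{1,2\}$, $0<\epsilon<1/4$, and $r$ runs over integers greater than $1$ and coprime to $m_b$.

\begin{prop}\label{prop:small}
There is $\sigma=\sigma(b,\epsilon)>0$ such that
\[
\sum_{r\leq Y^{\kappa_p-\epsilon}}r^{\sigma-1}\sum_{h(r)}^*V(h/r)^p\ll Y^p\exp\big(-\sigma\sqrt{\log x}\big).
\]
\end{prop}

For a rational $\alpha$ with denominator coprime to $b$, define
\[
\Phi_M(\alpha)=\prod_{j=1}^M\phi(w_j\circ\alpha),\qquad
S_M(r)=\sum_{k(b^2-1)}\sum_{h(r)}^*\Phi_M\Big(\frac hr+\frac k{b^2-1}\Big)^p.
\]
Let $\xi_j\in[-1/2,1/2)$ represent $w_j\circ\alpha$. Call $j\geq1$ \emph{far} for $\alpha$ if $|\xi_j|\geq(b+1)^{-2}$. At a far index, $\phi(\xi_j)$ is at most a constant less than $1$ which depends only on $b$.

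The numbers $w_j$ satisfy
\[
bw_1=(b^2+1)w_0,\qquad bw_2=(b^2+1)w_1-2bw_0,
\]
and $bw_{j+1}=(b^2+1)w_j-bw_{j-1}$ for $j\geq2$. Consequently
\begin{gather*}
k_0=b\xi_1-(b^2+1)\xi_0,\qquad k_1=b\xi_2-(b^2+1)\xi_1+2b\xi_0,\\
k_j=b\xi_{j+1}-(b^2+1)\xi_j+b\xi_{j-1}\qquad(j\geq2)
\end{gather*}
are integers of absolute value at most $(b+1)^2$. If $j\geq2$ and none of $j-1,j,j+1$ is far, then $k_j=0$.

The next two lemmas are versions of Col's pointwise bound \cite{Col} and of the moment bound in \cite{TP}. The integers $k_j$ give short proofs of both.

\begin{lem}[Small denominators]\label{lem:col}
We have $S_M(r)\ll r\exp(-\sigma M/\log r)$.
\end{lem}

\begin{proof}
Let $\alpha=h/r+k/(b^2-1)$ with $(h,r)=1$. Suppose that none of $i,\dots,i+L$ is far, where $i,L\geq1$. The numbers $y_j=\xi_{j+1}-b\xi_j$ then satisfy $|y_i|<1$ and $by_j=y_{j-1}$ for $i<j<i+L$. So $|y_{i+L-1}|<b^{1-L}$. On the other hand $y_j\equiv((1-b^2)b^{-j-1})\circ\alpha$ modulo $1$, and this fraction has exact denominator $r$. Thus $b^{L-1}<r$. It follows that every run of $C\log r$ consecutive indices contains a far one, for some $C=C(b)$. This gives the bound.
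\end{proof}

\begin{lem}[Large values]\label{lem:values}
Let $M\geq1$. Let $\mathcal A$ be a set of rationals modulo $1$, any two of which have a common denominator $s\leq b^{2M}$ coprime to $b$. For some $\rho=\rho(b)>0$, only $O(b^{M/8})$ elements of $\mathcal A$ have fewer than $\rho M$ far indices in $[1,M]$.
\end{lem}

\begin{proof}
For such an element, at most $3\rho M+2$ of $k_0,\dots,k_{M-1}$ are nonzero. If $\rho$ is small enough, the number of possible sequences is at most
\[
\sum_{i\leq3\rho M+2}\binom Mi\big(2(b+1)^2\big)^i\ll b^{M/8}.
\]
Suppose that $\alpha,\alpha'\in\mathcal A$ give the same sequence. The real numbers $\zeta_j=\xi_j-\xi_j'$ then obey the same recurrences as the $w_j$ up to $j=M$, so $\zeta_M=w_M\zeta_0$. That is,
\[
b^M\cdot s\zeta_M=(b^{2M}+1)\cdot s\zeta_0.
\]
Both $s\zeta_M$ and $s\zeta_0$ are integers, so $b^{2M}+1$ divides $s\zeta_M$. Since $|s\zeta_M|<b^{2M}$, we get $\zeta_M=\zeta_0=0$. Hence $\alpha=\alpha'$.
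\end{proof}

\begin{lem}[Averages]\label{lem:avg}
For $R\geq1$ and $M\geq0$,
\begin{equation}\label{eq:avg1}
\sum_{r\leq R}S_M(r)\ll R^2b^{-\kappa_pM}+Rb^{o(M)}.
\end{equation}
If $R\leq b^{(\kappa_p-\epsilon)M}$, then the sum is $\ll R^{1-\sigma}$.
\end{lem}

\begin{proof}
Let $J\subseteq\{1,\dots,M\}$. We claim that
\begin{equation}\label{eq:avgJ}
\sum_{r\leq R}\sum_{k(b^2-1)}\sum_{h(r)}\prod_{j\in J}\phi\Big(w_j\circ\Big(\frac hr+\frac k{b^2-1}\Big)\Big)^p\ll R^2b^{-\kappa_p|J|}+Rb^{o(M)}.
\end{equation}
For $p=1$, replace the product by $T_J$; for $p=2$, leave it unchanged. In both cases we have the Fourier series of a probability measure $\nu$ on $\{|c_j|<b\}$, with $\nu(\mathbf0)\ll b^{-\kappa_p|J|}$. Summing over $h$ bounds the left side by a constant times
\[
R\sum_{\bc}\nu(\bc)\,\#\Big\{r\leq R:r\mid b^M\sum_{j\in J}c_jw_j\Big\}.
\]
Lemma \ref{lem:rel} and the divisor bound now give \eqref{eq:avgJ}, and in particular \eqref{eq:avg1}.

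For the second assertion we may assume $R$ large. Since $\Phi_M$ is nonincreasing in $M$, we may also take $M$ minimal subject to the hypothesis. Then $R\asymp b^{(\kappa_p-\epsilon)M}\geq b^{M/4}$. The points $h/r+k/(b^2-1)$ with $(h,r)=1$ are distinct modulo $1$. Any two have a common denominator $rr'(b^2-1)\leq b^{2M}$. By Lemma \ref{lem:values}, those with fewer than $\rho M$ far indices contribute $\ll R^{1/2}$.

Divide $\{1,\dots,M\}$ into $\lceil1/\epsilon\rceil$ blocks, each of size at most $\epsilon M+1$. Every remaining point has $\gg M$ far indices in some block, and its product over that block is at most $b^{-\sigma M}$. The complement $J$ of any block satisfies $b^{\kappa_p|J|}\gg R$. By \eqref{eq:avgJ}, these points contribute $\ll b^{-\sigma M}Rb^{o(M)}$, which is acceptable.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:small}]
We first use the standard decomposition of \cite{BHS,Col}. The palindromes with $2L+1$ digits are ordered lexicographically by $(c_L,\dots,c_0)$. Those up to $y$ therefore form a disjoint union of at most $b$ single points and, for each $0\leq M<L$, at most $b$ translates of $b^{L-M}\cC_M$. The last digit is constant on each translate. So only coprimality to $b^2-1$ has to be detected, and we do this with additive characters modulo $b^2-1$. The sum over a translate then factors over the digits, giving
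\[
V(h/r)\ll\sum_{0\leq M\leq L\leq N}b^M\sum_{k(b^2-1)}\Phi_M\Big(\frac{b^Lh}r+\frac k{b^2-1}\Big).
\]
Multiplication by $b^L$ permutes the reduced classes modulo $r$. Hence
\[
\sum_{h(r)}^*V(h/r)^p\ll N^{3}\sum_{M\leq N}b^{pM}S_M(r).
\]
After a dyadic decomposition and a decrease of $\sigma$, it suffices to prove
\begin{equation}\label{eq:goal}
\Big(\frac{b^M}Y\Big)^p\frac1R\sum_{r\sim R}S_M(r)\ll\min\Big(R^{-\sigma},\ \exp\big(-\sigma\sqrt{\log x}\big)\Big)
\end{equation}
for $2\leq R\leq Y^{\kappa_p-\epsilon}$ and $M\leq N$.

If $M\leq(1-\epsilon/2)N$, then by \eqref{eq:avg1} the left side is
\[
\ll RY^{-\kappa_p}+Y^{-\epsilon/2+o(1)}\ll Y^{-\epsilon/3}.
\]
Otherwise $R\leq b^{(\kappa_p-\epsilon/2)M}$, and Lemma \ref{lem:avg} gives the bound $R^{-\sigma}$. This proves \eqref{eq:goal} when $\log R\geq\sigma_1\sqrt{\log x}$, for any fixed $\sigma_1>0$. For smaller $R$, Lemma \ref{lem:col} gives the further bound $R\exp(-\sigma\log x/\log R)$. This is at most $\exp(-\sigma_1\sqrt{\log x})$ if $\sigma_1$ is small enough.
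\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:fixed}}\label{sec:proofs}

We may assume that $\epsilon$ is small and $x$ is large. In this section $q,d,r$ are coprime to $m_b$, and $(a,q)=1$. Let $D_0=Y^\eta$, where $0<\eta\leq\epsilon/4$ depends only on $b,\epsilon$. Define
\begin{align*}
\Delta(y;m,c)&=\#\{n\in\Pal(y):n\equiv c(m)\}-|\Pal(y)|/m,\\
\mathcal T(q,a)&=\sum_{d>D_0}\#\{n\in\Pal(x):n\equiv a(q),\ d^2\mid n\}.
\end{align*}
If $n\equiv a(q)$ and $d^2\mid n$, then $(d,q)=1$. The two conditions then describe a single class $a_d$ modulo $qd^2$. The main term in $E(y;q,a)$ equals $|\Pal(y)|\sum_{(d,qm_b)=1}\mu(d)/(qd^2)$. Expanding $\mu^2$, we obtain for $y\leq x$
\begin{equation}\label{eq:split}
|E(y;q,a)|\leq\sum_{\substack{d\leq D_0\\(d,q)=1}}|\Delta(y;qd^2,a_d)|+\mathcal T(q,a)+O\Big(\frac Y{qD_0}\Big).
\end{equation}
The last term is acceptable in all three statements.

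For the first term we use
\begin{equation}\label{eq:fourier}
\Delta(y;m,c)=\frac1m\sum_{\substack{r\mid m\\r>1}}\sum_{h(r)}^*e(-ch/r)\sum_{n\in\Pal(y)}e(nh/r),
\end{equation}
together with the bound, valid for $Q\leq x$,
\begin{equation}\label{eq:weights}
\sum_{\substack{q\leq Q,\ d\leq D_0\\ r\mid qd^2}}\frac1{qd^2}\ll\frac{\log x}r\sum_{d\geq1}\frac{(r,d)^2}{d^2}\ll\frac{\tau(r)\log x}r.
\end{equation}
If $Q\leq x^{\kappa/2-\epsilon}$, then $QD_0^2\leq Y^{\kappa-\epsilon}$. Proposition \ref{prop:small} with $p=1$ therefore gives
\begin{equation}\label{eq:small}
\sum_{q\leq Q}\sum_{d\leq D_0}\sup_{y\leq x}\max_{c\in\mathbb Z}|\Delta(y;qd^2,c)|\ll\sqrt x\exp\big(-\sigma\sqrt{\log x}\big).
\end{equation}
The terms with $d=1$ show that the palindromes have exponent of distribution $\kappa/2$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\eta=\epsilon/4$ and $Q=x^{\theta_b-\epsilon}\asymp Y^{2\theta_b-2\epsilon}$. Since $\theta_b<\kappa/2$, the bound \eqref{eq:small} applies. By \eqref{eq:split}, it remains to show that
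\begin{equation}\label{eq:tail}
\sum_{q\leq Q}\mathcal T(q,a(q))\ll Y^{1-\sigma}
\end{equation}
for every choice of reduced classes $a(q)$. Put $\delta=\kappa/(2\kappa+(2-\kappa)\gamma)$. Then $\delta<1/2$, and \eqref{eq:theta} gives
\begin{equation}\label{eq:balance}
2\theta_b=\kappa(1-\delta),\qquad4\theta_b=\kappa+(2-\kappa)\gamma\delta.
\end{equation}

\textbf{Case 1 ($D_0<d\leq Y^\delta$).} Cover this range by $O(\log x)$ intervals $d\sim D$ with $D_0\leq D\leq Y^\delta$. Apply \eqref{eq:embed} and Proposition \ref{prop:medium} with $Z=Y^{\eta/16}$. By the first identity in \eqref{eq:balance}, we have $Q(D/Y)^\kappa\ll Y^{-2\epsilon}$. The contribution to \eqref{eq:tail} is thus
\[
\ll Y^{1+o(1)}\big(Z^{-1}+ZY^{-2\epsilon}\big)\ll Y^{1-\sigma}.
\]

\textbf{Case 2 ($d>Y^\delta$).} Let $\mathcal B$ be the set of $n\in\Pal(x)$ divisible by the square of such a $d$. By \eqref{eq:sq} with exponent $\gamma$, we have $|\mathcal B|\ll Y^{1-\gamma\delta+o(1)}$. Let
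\[
f(n)=\#\{q\leq Q:n\equiv a(q)\bmod q\}.
\]
By the divisor bound, the contribution to \eqref{eq:tail} is at most $Y^{o(1)}\sum_{n\in\mathcal B}f(n)$.

Two progressions with moduli $q_1,q_2$ meet in at most one class modulo $m=\operatorname{lcm}(q_1,q_2)$. Each $m\leq Q^2$ arises from at most $\tau(m)^2$ pairs. So \eqref{eq:embed}, Proposition \ref{prop:BT} and the second identity in \eqref{eq:balance} give
\[
\sum_{n\in\Pal(x)}f(n)^2\ll Y^{o(1)}\sum_{m\leq Q^2}\cN(m)\ll Y^{1+o(1)}\big(1+Y^{\gamma\delta-2\epsilon}\big).
\]
By Cauchy-Schwarz,
\[
\sum_{n\in\mathcal B}f(n)\ll Y^{1+o(1)}\big(Y^{-\gamma\delta/2}+Y^{-\epsilon}\big).
\]
This proves \eqref{eq:tail}, and hence \eqref{eq:main}.

Finally, \eqref{eq:balance} shows that
\[
4\theta_b=\max_{0\leq t\leq1}\min\big(2\kappa(1-t),\ \kappa+(2-\kappa)\gamma t\big).
\]
This is nondecreasing in both $\kappa$ and $\gamma$. The values $\kappa=1/2$ and $\gamma=3/16$ give $\theta_b\geq25/164$. As $b\to\infty$ we have $\kappa\to1$ and $\gamma\to1/4$, so $\theta_b\to5/18$.
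\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
By Theorem \ref{thm:sq}, there are $\ll Y^{1-\eta\gamma_0+o(1)}$ pairs $(n,d)$ with $n\in\Pal(x)$, $d>D_0$ and $d^2\mid n$.

(A) Take $\eta=\epsilon/4$. A pair with $n\neq a$ is counted by $\mathcal T(q,a)$ for at most $\tau(|n-a|)$ moduli $q$. At most $Y^{o(1)}$ pairs have $n=a$. Hence
\[
\sum_{q\leq Q}\mathcal T(q,a)\ll Y^{o(1)}\big(Y^{1-\eta\gamma_0}+Q\big).
\]
The claim follows from \eqref{eq:split} and \eqref{eq:small}.

(B) Now $QD_0^2\leq Y^{1-\epsilon}$. Let $\sigma_2$ be the constant of Proposition \ref{prop:small} for $p=2$, and take $\eta=\min(\epsilon/4,\sigma_2/16)$. Each $n$ lies in one class modulo $q$, so
\[
\sum_{q\leq Q}\frac1{\varphi(q)}\sum_{a(q)}^*\mathcal T(q,a)\ll Y^{1-\eta\gamma_0+o(1)}.
\]
Write $\Delta=\Delta'+\Delta''$, where $\Delta'$ contains the terms of \eqref{eq:fourier} with $r\leq Y^{1/4}$. Since $1/4<\kappa-\epsilon$, the proof of \eqref{eq:small} bounds the contribution of $\Delta'$.

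The map $a\mapsto a_d$ is injective. By Cauchy-Schwarz and Parseval's identity modulo $qd^2$, uniformly in $y\leq x$,
\[
\frac1{\varphi(q)}\sum_{a(q)}^*|\Delta''(y;qd^2,a_d)|\leq\frac1{\varphi(q)^{1/2}}\Bigg(\frac1{qd^2}\sum_{\substack{r\mid qd^2\\r>Y^{1/4}}}\sum_{h(r)}^*V(h/r)^2\Bigg)^{1/2}.
\]
Sum over $q$ and $d$, and apply Cauchy-Schwarz and \eqref{eq:weights}. For $r>Y^{1/4}$ we have $\tau(r)\ll Y^{-\sigma_2/8}r^{\sigma_2}$. So Proposition \ref{prop:small} with $p=2$ bounds the total by
\[
\ll(D_0\log x)^{1/2}\big(Y^{2-\sigma_2/8}\log x\big)^{1/2}\leq Y^{1-\sigma_2/32}\log x.
\]
Together with \eqref{eq:split}, this completes the proof.
\end{proof}

\end{document}
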